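# Black holes, white holes, and inner horizons: Smooth zero-action bounces for Kerr–Newman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaur and Visser have proposed that a Schwarzschild black hole can turn white, at zero action, through a change of the metric confined to a small region around the horizon. Their metric has a curvature pole on the horizon, and its action is a principal value. We construct explicit black-to-white bounces for every rotating or charged Kerr–Newman black hole. They are smooth and stably causal, have compact support and arbitrarily short duration, and can be given exactly zero Einstein–Hilbert action. The transition region covers both the outer and the inner horizon, and we prove that this is necessary unless the topology is changed and time-orientability abandoned. Arbitrarily thin time-orientable bounces therefore exist precisely for extremal black holes. When only the outer horizon is covered, we regularize the Gaur–Visser bounce by smooth complex metrics, and show that its action acquires an imaginary part equal to half the Bekenstein–Hawking entropy. We also give two-sided bounds on the violation of the averaged null energy condition.

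## 1 Introduction

General relativity treats black and white holes symmetrically, and it has long been suspected that quantum effects might convert one into the other. For a sample of such proposals see [2–6]. In most of them the classical geometry is modified all the way to the centre.

Gaur and Visser [1] suggested something much more economical. They reverse a Schwarzschild horizon inside an arbitrarily small compact region, and tune the action of the resulting "bounce" to zero. They leave open the rotating case, the extremal case (which they expect to be problematic), and the averaged null energy condition (ANEC).

The closest other work concerns holes with an inner horizon. Rignon-Bret and Rovelli [7] join a Reissner–Nordström black hole to a white hole around a compact region spanning both horizons. They give no metric in that region, and defer rotation to future work. Regular spherically symmetric metrics, in which two black horizons merge and two white horizons then appear, are given in [8–10]; we borrow that mechanism. Villani [11] discusses the Kerr transition by means of cobordism. We know of no earlier explicit smooth metric for the rotating transition.

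We proceed as follows.

- First, we extend the ansatz of [1] to a family containing Kerr–Newman, and compute its Ricci scalar and action exactly.
- Second, we prove, with no symmetry assumed in the transition region, that a time-orientable bounce must reach below the inner horizon. In particular there is none for Schwarzschild.
- Third, we show that this is the only obstruction. Whenever both horizons are covered, we construct a smooth, stably causal bounce of zero action, and we bound its ANEC integral from both sides.
- Fourth, we examine what survives if only the outer horizon is covered. Complex metrics on the same manifold give an imaginary action $A/8$, where $A$ is the horizon area. Smooth real zero-action bounces exist only after a change of topology, and are not time-orientable.

As in [1], the geometries are prescribed, not derived from a matter model, and the action is the bulk term
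$$I=\frac1{16\pi}\int\sqrt{-g}\,R\;d^4x .$$
We set $G=c=\hbar=1$. Dots and primes denote $\partial_t$ and $\partial_r$.

## 2 Stationary black and white horizons: Local analysis

### 2.1 A family of metrics

Fix $m>0$ and $a^2+Q^2\le m^2$, and define
$$\rho=r^2+a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=\rho-2mr+Q^2 .$$
The roots of $\Delta$ are $r_\pm=m\pm\sqrt{m^2-a^2-Q^2}$. We write $\rho_+=\rho(r_+)$, so that $A=4\pi\rho_+$. Introduce
$$K=\rho\,\partial_t+a\,\partial_\phi,\qquad Y=a\sin\theta\,\partial_t+\frac{\partial_\phi}{\sin\theta},\qquad \sigma=dt-a\sin^2\theta\,d\phi .$$

Take three functions $D,H,E$ of $(t,r)$, subject to
$$H^2+DE=1, \tag{1}$$
and consider the line element
$$ds^2=\Sigma E\,dr^2+2H\,dr\,\sigma-\frac D\Sigma\,\sigma^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(\rho\,d\phi-a\,dt)^2. \tag{2}$$
With symmetrized products, its inverse is
$$\Sigma\,g^{-1}=D\,\partial_r^2+2H\,\partial_rK-E\,K^2+\partial_\theta^2+Y^2, \tag{3}$$
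and $\sqrt{-g}=\Sigma\sin\theta$. If $D,H,E$ are smooth and real, this is a smooth Lorentzian metric for $r>0$, including on the axis.

Away from points where $(D,H)=(0,-1)$, we can solve (1) in terms of a smooth function $p$:
$$H=1+Dp,\qquad E=-p\,(2+Dp). \tag{4}$$
Then
$$\Sigma\,g^{-1}=D\,L^2+2LK+\partial_\theta^2+Y^2,\qquad L=\partial_r+pK, \tag{5}$$
and $L$ is null. The reflection $(t,\phi)\to(-t,-\phi)$ preserves the family and reverses the sign of $H$.

### 2.2 Horizon-penetrating coordinates

The choice $D=\Delta$, $H=0$ gives Kerr–Newman in Boyer–Lindquist form. More generally, take $D=\Delta$ and $H=h(r)$, where
$$p_0(r)=\frac{h-1}{\Delta}$$
is smooth. In the coordinates $v=t-\int\rho p_0\,dr$ and $\psi=\phi-\int ap_0\,dr$ we have $L=\partial_r$. Equation (5) is then the ingoing Kerr–Newman metric, so the horizons are black. By reflection, $H=-h$ gives the outgoing metric, with white horizons. As in [1], $h$ may have compact support.

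## 3 Black-to-white bounce: General analysis

Choose a shell $r_<<r_+<r_>$, with $r_<\neq r_-$. We work on
$$M=\mathbb R\times(r_0,\infty)\times S^2,\qquad r_0<r_<,$$
where $r_0=Q^2/2m$ if $r_<<r_-$, and $r_0=r_-$ if $r_<>r_-$. Note that $Q^2/2m<r_-$ whenever $a^2+Q^2>0$, since then $r_-=(a^2+Q^2)/r_+$ and $r_+<2m$. Nothing will be altered below $r_<$, so the geometry can be continued inwards in the usual way.

A *profile* is a smooth real function $h$, compactly supported in $(r_<,r_>)$, for which $p_0$ is smooth. The transition region is the box
$$B=[-T,T]\times[r_<,r_>]\times S^2 .$$
A *bounce* is a metric which, off the interior of $B$, has the form (2) with $D=\Delta$, $E=(1-H^2)/\Delta$, and
$$H=h\quad(t\le-T),\qquad H=-h\quad(t\ge T),\qquad H=0\quad(\text{outside the shell}). \tag{6}$$
For $a=Q=0$ these are the boundary conditions of [1].

### 3.1 Ricci scalar

Let $\hat g=g/\Sigma$, $N=K+\frac12DL$ and $\Theta=\partial_\theta$. By (5), the only nonzero inner products in the frame $(L,N,\Theta,Y)$ are
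$$\hat g(L,N)=\hat g(\Theta,\Theta)=\hat g(Y,Y)=1.$$
Put $x=a\cos\theta$ and $y=a\sin\theta$, so that $\partial_t=(K-yY)/\Sigma$. The nonzero commutators are
$$[L,N]=\alpha L+\mu N+\tau Y,\qquad [Y,L]=-bL+qN,$$
$$[Y,N]=\gamma L+bN,\qquad [\Theta,Y]=\kappa\left(N-\tfrac12DL\right)-\nu Y,$$
where
$$\mu=\frac{2r}\Sigma-\rho\dot p,\qquad \alpha=\frac{LD-\mu D}2,\qquad \tau=-\frac{2ry}\Sigma,\qquad q=y\dot p,$$
$$b=\frac{Dq}2,\qquad \gamma=\frac{y\dot D}2-\frac{D^2q}4,\qquad \kappa=\frac{2x}\Sigma,\qquad \nu=\cot\theta+\frac{2xy}\Sigma .$$

For any frame with constant inner products and $[e_a,e_b]=C_{ab}{}^ce_c$, the standard expression for the Ricci scalar is
$$\hat R=2e_a(Z^a)-Z_aZ^a-\tfrac12\hat g^{ab}C_{ac}{}^dC_{bd}{}^c-\tfrac14C_{abc}C^{abc},\qquad Z_a=C_{ab}{}^b .$$
Here $(Z_L,Z_N,Z_\Theta,Z_Y)=(\mu,-\alpha,-\nu,0)$, and
$$-\tfrac12\hat g^{ab}C_{ac}{}^dC_{bd}{}^c=\alpha\mu+2\tau b-\tfrac12\nu^2-b^2-q\gamma,$$
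$$-\tfrac14C_{abc}C^{abc}=\alpha\mu+\tfrac12\tau^2+b^2-q\gamma+\tfrac12\kappa^2D-\tfrac12\nu^2 .$$
Inserting the expressions for $\alpha$ and $N$ gives
$$\begin{aligned}\hat R={}&-L^2D+2D\,L\mu+3\mu\,LD-2\mu^2D+2K\mu\\&-2\partial_\theta\nu-2\nu^2+\tfrac12\tau^2+\tfrac12\kappa^2D+2\tau b-2q\gamma .\end{aligned}$$

Since $\sqrt{-\hat g}=\sin\theta/\Sigma$, the conformal transformation back to $g$ contributes
$$\Sigma R-\hat R=-6\,\frac{\hat\Box\sqrt\Sigma}{\sqrt\Sigma}=\frac{6(2x^2-y^2-D-rD'-r\rho\dot H)}\Sigma+\frac{18(r^2D+x^2y^2)}{\Sigma^2}.$$
Now add the last two equations. The terms independent of $D$ and $p$ sum to $2$. Among the other terms containing inverse powers of $\Sigma$, those without time derivatives cancel, and the rest combine into $2r(\rho-y^2)D\dot p/\Sigma=2rD\dot p$. Hence
$$\begin{aligned}\Sigma R={}&2-L^2D-2D\,L(\rho\dot p)-3\rho\dot p\,LD-2\rho^2(D\dot p^2+\ddot p)\\&+2rD\dot p+\tfrac12y^2(D^2\dot p^2-2\dot D\dot p).\end{aligned}$$

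Expanding $L=\partial_r+pK$ and using (4), we obtain
$$\boxed{\;\Sigma R=2-D''-2r\dot H-2\rho\dot H'+\rho^2\ddot E+\rho J+\tfrac12a^2\sin^2\theta\,(\dot H^2+\dot D\dot E)\;} \tag{7}$$
where
$$J=\dot Dp'-D'\dot p=\frac{\dot DH'-D'\dot H}{D}=\frac12\det\begin{pmatrix}D&H&E\\ \dot D&\dot H&\dot E\\ D'&H'&E'\end{pmatrix}. \tag{8}$$
The determinant form shows that (7) is invariant under the reflection. It therefore also holds at the points $(D,H)=(0,-1)$ missed by (4). The calculation is equally valid for complex $D,H,E$.

As a check, $p=0$ gives $\Sigma R=2-D''$, the familiar result for the Kerr–Schild metrics of Gürses and Gürsey [12]. This vanishes when $D=\Delta$.

### 3.2 Action

Integrate (7) over $B$, for a smooth bounce of the form (2). The term $2-D''=(\Delta-D)''$ integrates to zero in $r$, and $\rho^2\ddot E$ integrates to zero in $t$. Integration by parts turns $-2r\dot H-2\rho\dot H'$ into $2r\dot H$. Therefore
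$$I=\frac14\iint\left[\rho J+\frac{a^2}3(\dot H^2+\dot D\dot E)\right]dt\,dr-\int rh\,dr . \tag{9}$$
Wherever $\dot p=0$ we have the useful simplification
$$J=\dot Dp',\qquad \dot H^2+\dot D\dot E=0. \tag{10}$$

Including a Maxwell term changes nothing. The Kerr–Newman field $-Q\,d(r\sigma/\Sigma)$ is a combination of $dr\wedge\sigma$ and $d\theta\wedge(\rho\,d\phi-a\,dt)$. The norms and Hodge duals of these two forms involve $D,H,E$ only through $H^2+DE$. So the same field is source-free in every metric (2), and has the same Lagrangian density as in the stationary black hole.

### 3.3 Time orientation

Now allow a completely arbitrary metric inside $B$. Consider the nowhere-vanishing vector fields
$$\ell_\pm=\pm\partial_r+\frac{1-h}\Delta\,K . \tag{11}$$
The field $\ell_-=-L$ is null on the connected set consisting of $t\le-T$ together with both sides of the shell. Likewise $\ell_+$ is null on the connected set consisting of $t\ge T$ together with both sides of the shell. If the spacetime is time-orientable, each field has a constant time orientation on its set.

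On both sides of the shell $h=0$, and (2) gives
$$g(\ell_-,\ell_+)=-\frac{2\Sigma}\Delta .$$
Two independent null vectors have the same time orientation exactly when their inner product is negative. So $\Delta(r_<)$ and $\Delta(r_>)$ must have the same sign, which requires $r_<<r_-$. Finally, $M$ is simply connected, so every continuous Lorentzian metric on it is time-orientable. We have proved:

**Result 1.** *If $r_-<r_<<r_+$, there is no continuous Lorentzian bounce on $M$, for any profile. Nor is there a time-orientable one if the interior of $B$ is replaced by any other manifold. This covers every shell around the Schwarzschild horizon.*

## 4 Black-to-white bounce: Both horizons

Assume now that $a^2+Q^2>0$ and $Q^2/2m<r_<<r_-$. Then $\Delta<\rho$ throughout $M$.

### 4.1 A smooth metric

Choose a smooth cutoff $0\le c(r)\le1$, compactly supported in the open shell and equal to $1$ on $[r_-,r_+]$. Define
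$$D_*=\Delta+c\,(\rho-\Delta),\qquad h=1-\frac\Delta{D_*}.$$
Then $0<D_*\le\rho$ and $h\ge0$. Also $p_0=-1/D_*$ is smooth, so $h$ is a profile.

Let $s(t)$ be smooth and non-increasing, equal to $1$ for $t\le-T$, to $0$ near $t=0$, and to $-1$ for $t\ge T$. Then $|s|$ is smooth as well. Our bounce is the metric (2) with
$$\boxed{\;H=sh,\qquad D=D_*\,(1-|s|h),\qquad E=\frac{1+|s|h}{D_*}\;} \tag{12}$$
These functions are smooth everywhere and satisfy (1). They reduce to the required exterior data when $|s|=1$ or $h=0$.

Equivalently, let $g_*$ be the horizonless stationary metric with $D=D_*$ and $H=0$. Then
$$g^{-1}=g_*^{-1}-\frac{|s|\,hD_*}\Sigma\,\ell_\mp^2,\qquad \ell_\pm=\pm\partial_r+\frac K{D_*}, \tag{13}$$
with $\ell_-$ for $t<0$ and $\ell_+$ for $t>0$. Thus an ingoing Kerr–Schild term is switched off, and an outgoing one is then switched on.

From (3) we find
$$\Sigma\,g^{tt}=-E\rho^2+a^2\sin^2\theta\le-\frac{\rho^2}{D_*}+a^2\le-r^2<0 .$$
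So $t$ has a timelike gradient everywhere, and the spacetime is stably causal. Since $dt(\ell_\pm)>0$, future-directed light rays cross the horizons inwards at early times and outwards at late times.

### 4.2 Finite action

For $t\le0$, the functions (12) have the form (4) with $p=-1/D_*$, so (10) applies. During this period $D$ increases by
$$U=D_*-\Delta=hD_* .$$
By the reflection invariance of (7), the period $t\ge0$ contributes equally. Hence (9) becomes
$$I=\frac12\int\left[-\rho U\left(\frac1{D_*}\right)'-\frac{2rU}{D_*}\right]dr=-\frac12\int U\left(\frac\rho{D_*}\right)'dr .$$
Integrating by parts,
$$I=\frac12\int_{r_<}^{r_>}\rho\;\frac{D_*'-\Delta'}{D_*}\;dr . \tag{14}$$
The integrand is smooth, and the result is independent of both $s(t)$ and $T$.

### 4.3 Zero action

Write $f=\Delta/\rho$ and $f_*=D_*/\rho$. Another integration by parts gives
$$2I=\Big[\rho+\rho\ln f_*\Big]_{r_<}^{r_>}-\int_{r_<}^{r_>}\left(2r\ln f_*+\frac{\Delta'}{f_*}\right)dr . \tag{15}$$

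Pick $r_1\in(r_<,r_-)$ and $r_2\in(r_+,r_>)$. Let $c$ tend to the indicator function of $[r_1,r_2]$, through cutoffs equal to $1$ on that interval. Then $f_*$ stays between a positive constant and $1$, so dominated convergence applies to (15).

In the limit, $f_*=1$ on $[r_1,r_2]$ and $f_*=f$ elsewhere. Where $f_*=f$, the integrand equals $(\rho+\rho\ln f)'$. Therefore
$$2I\;\longrightarrow\;2m(r_2-r_1)+\rho(r_2)\ln f(r_2)-\rho(r_1)\ln f(r_1). \tag{16}$$

This expression tends to $+\infty$ as $r_1\uparrow r_-$, and to $-\infty$ as $r_2\downarrow r_+$. So some smooth cutoffs give $I>0$ and others give $I<0$. Convex combinations of cutoffs are again cutoffs, and (14) is continuous along such a segment. One of them therefore gives $I=0$.

**Result 2.** *Let $0<a^2+Q^2\le m^2$. For every shell containing $[r_-,r_+]$ in its interior, and every $T>0$, there is a smooth, stably causal bounce (12) with $I=0$. The action vanishes for all choices of $s(t)$ at once.*

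Together with Result 1, this shows that the infimum of the radial widths of smooth Lorentzian bounces on $M$ is exactly
$$r_+-r_-=2\sqrt{m^2-a^2-Q^2}. \tag{17}$$
In the extremal case the box can be made arbitrarily small in both $t$ and $r$.

### 4.4 Axial null curves

By symmetry, each half of the rotation axis is a totally geodesic timelike 2-surface. Let $k$ be tangent to a null geodesic in it, with affine parameter $\lambda$, and put $e=-k_t$.

For $t\le0$, equation (5) factorizes the null condition:
$$k(L)\,\big[D\,k(L)-2\rho e\big]=0,\qquad k(L)=k_aL^a .$$
Outgoing rays have $k(L)\ne0$, so $D\,k(L)=2\rho e$. Only $D$ depends on time, and Hamilton's equations give
$$\frac{dr}{d\lambda}=e,\qquad \frac{de}{d\lambda}=\frac{\dot D\,k(L)^2}{2\rho}\ge0,\qquad \frac{dr}{dt}=\frac D{\rho\,(1+sh)} . \tag{18}$$

Follow the axial generator of the outer black horizon. It starts with $r=r_+$ and $e=0$, and thereafter has $0\le dr/dt\le1$. At $t=0$ we have $D=D_*>0$, so $e$ has grown to some value $e_\infty>0$.

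For $t\ge0$ the ray is tangent to $\ell_+$. By (13), $g^{-1}$ then depends on $t$ only through a multiple of $\ell_+^2$, so $e$ is constant. The ray escapes to infinity with $dr/d\lambda=e_\infty$, which is its Killing energy.

### 4.5 Energy conditions

Consider null geodesics leaving a common point of the axis. They have $k_\phi=0$. Linearizing Hamilton's equations for (3) about an axial ray gives
$$\rho\,\frac d{d\lambda}\left(\rho\,\frac{d\theta}{d\lambda}\right)=-a^2e^2\,\theta .$$
The corresponding Jacobi field has signed length $\xi=\sqrt\rho\,\theta$. Hence
$$\frac1\xi\frac{d^2\xi}{d\lambda^2}=\frac r\rho\frac{d^2r}{d\lambda^2}+\frac{a^2}{\rho^2}\left[\left(\frac{dr}{d\lambda}\right)^2-e^2\right].$$
The bracket vanishes on our ray. Rotational symmetry makes the transverse tidal matrix equal to $\frac12R_{ab}k^ak^b$ times the identity. It follows that
$$R_{ab}k^ak^b=-\frac{2r}\rho\,\frac{de}{d\lambda}\le0 . \tag{19}$$

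Now $e$ rises monotonically from $0$ to $e_\infty$, and changes only while $r_+\le r\le r_>$. On this interval $r/\rho$ is decreasing, because $r_+\ge|a|$. Integrating (19) we obtain:

**Result 3.** *Along the axial generator of the black horizon, every bounce (12) satisfies*
$$-\frac{2r_+}{r_+^2+a^2}\;\le\;\frac1{e_\infty}\int R_{ab}k^ak^b\,d\lambda\;\le\;-\frac{2r_>}{r_>^2+a^2}\;<\;0 . \tag{20}$$

The integrand is supported in $B$, so continuing the generator into the past of the maximally extended solution does not affect the integral. The ANEC is therefore violated, by an amount that stays finite however short the bounce. For Kerr, both bounds approach $-1/m$ as $r_>\to r_+$. That some defocusing is unavoidable in spherical bounces was shown in [10].

## 5 Black-to-white bounce: Outer horizon only

We now take $r_-<r_<<r_+$, which includes the setting of [1]. By Result 1, something must be given up.

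### 5.1 The curvature pole

Let $h$ be any profile. Let $s(t)$ be smooth, with $|s|\le1$, equal to $1$ for $t\le-T/2$ and to $-1$ for $t\ge T/2$. The ansatz of [1], extended to Kerr–Newman, is
$$D=\Delta,\qquad H=sh,\qquad E=\frac{1-s^2h^2}\Delta . \tag{21}$$
From (7),
$$\lim_{r\to r_+}\Delta\,\Sigma R=-\rho_+^2\,\frac{d^2(s^2)}{dt^2}-\rho_+(r_+-r_-)\,\dot s .$$
The time integral of the right-hand side is $2\rho_+(r_+-r_-)\neq0$. So for every $h$ and $s$, the Ricci scalar has a simple pole at $r_+$ over an open set of times. The integral of $\sqrt{-g}\,|R|$ diverges, and the action needs a prescription.

### 5.2 Complex metrics

Following the idea of Louko and Sorkin [13], we resolve the singularity with complex metrics. Take any smooth $c(r)\ge0$, compactly supported in the open shell, with $c(r_+)>0$. Take any smooth $\beta(t)\ge0$, equal to $1$ for $|t|\le T/2$ and to $0$ for $|t|\ge T$. For $\epsilon>0$, the function $D_\epsilon=\Delta-i\epsilon c$ never vanishes. Set
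$$D=\Delta-i\epsilon\beta c,\qquad H=s\,(1+p_0D),\qquad E=-s^2p_0\,(2+p_0D)+\frac{1-s^2}{D_\epsilon}. \tag{22}$$
Since $D=D_\epsilon$ wherever $s^2\ne1$, these functions obey (1). They define a smooth, nondegenerate complex bounce, which tends to (21) away from $r_+$ as $\epsilon\to0$.

The sign of $\epsilon$ is fixed by the convergence of matter path integrals. From (3),
$$\operatorname{Im}\big(\Sigma\,g^{-1}\big)=-\epsilon c\left[\beta\,(\partial_r+sp_0K)^2+\frac{1-s^2}{|D_\epsilon|^2}\,K^2\right],$$
while $\sqrt{-g}$ is real. For $\epsilon>0$, the action $I_\Phi=-\frac12\int\sqrt{-g}\,g^{ab}\partial_a\Phi\,\partial_b\Phi$ of a real scalar field therefore satisfies $|e^{iI_\Phi}|\le1$. For $\epsilon<0$ this weight is unbounded.

We now evaluate (9). For $t\le-T/2$ we have $p=p_0$, so by (10) the contribution is $O(\epsilon)$. The same holds for $t\ge T/2$ by reflection. For $|t|\le T/2$ we have $\dot D=0$, and (8) gives
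$$\int J\,dt=2\left(\frac1{D_\epsilon}+p_0\right)D_\epsilon' .$$
Consequently
$$I_\epsilon=\frac12\int_{r_<}^{r_>}\left[\rho\,\frac{D_\epsilon'}{D_\epsilon}+\rho\,p_0\Delta'-2rh\right]dr+\frac{a^2}{12}\int\dot s^2dt\int h^2dr+O(\epsilon).$$

The first term is handled by writing
$$\int\rho\,\frac{D_\epsilon'}{D_\epsilon}\,dr=\big[\rho\ln D_\epsilon\big]_{r_<}^{r_>}-\int2r\ln D_\epsilon\,dr,\qquad \arg D_\epsilon\in[-\pi,0].$$
Because $|D_\epsilon|\ge|\Delta|$, dominated convergence applies. The logarithm tends to $\ln|\Delta|$ for $r>r_+$, and to $\ln|\Delta|-i\pi$ for $r<r_+$. So the real part tends to the principal value of $\int\rho\,(\Delta'/\Delta)\,dr$. The imaginary part tends to
$$\pi\rho(r_<)+\pi\,[\rho_+-\rho(r_<)]=\pi\rho_+ .$$
Using $1+p_0\Delta=h$, we arrive at:

**Result 4.** *For all $h,s,c,\beta$ as above,*
$$\lim_{\epsilon\downarrow0}I_\epsilon=\frac12\,\mathrm{PV}\!\int h\left(\frac{\rho\Delta'}\Delta-2r\right)dr+\frac{a^2}{12}\int\dot s^2dt\int h^2dr+\frac{iA}8 . \tag{23}$$

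For Schwarzschild the real part is $m\,\mathrm{PV}\!\int rh\,dr/(r-2m)$. Up to normalization, this is the action found in [1] and tuned there to zero. The imaginary part is $2\pi m^2$, and no choice of profile, width or duration changes it.

### 5.3 Changing the topology

Alternatively we can keep the metric real and alter the manifold, using the classical connected-sum device of Lorentzian cobordism [14].

Shrink $B$ slightly and round its corners, so that its boundary is $S^1\times S^2$. Replace it by $W=S^1\times B^3$, where $B^3$ is the 3-ball. Choose a timelike line field $\mathcal L$ on the remaining spacetime. Every real line bundle on $S^1\times S^2$ is pulled back from $S^1$, so $\mathcal L$ extends over $W$ as an abstract line bundle.

To realize it as a line field, we must extend a nowhere-zero section of $\mathcal L^*\otimes TW$ inwards from the boundary. This bundle has rank four and inherits an orientation from $W$. The only obstruction is thus an integer, the relative Euler number.

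Connected sum with a closed oriented manifold $X$, over which $\mathcal L$ is taken to be trivial, changes this integer by $\chi(X)-2$. The change is $+1$ for $\mathbb{CP}^2$ and $-2$ for $S^1\times S^3$. Finitely many such sums therefore remove the obstruction.

Outside $W$, form the Riemannian metric $g_R=g+2u\otimes u$, where $\pm u$ is the unit covector associated with $\mathcal L$. Extend $g_R$ and the line field over the modified $W$. Then $g_R-2u\otimes u$, with $u$ normalized by $g_R$, is a smooth Lorentzian extension of $g$.

It remains to adjust the action. Under $g\to\Omega^2g$, with $\Omega-1$ supported in a small ball inside $W$,
$$16\pi I\;\longrightarrow\;\int\sqrt{-g}\,\big(\Omega^2R+6\,g^{ab}\partial_a\Omega\,\partial_b\Omega\big)\,d^4x .$$
Take $\Omega=1+\frac12\zeta\cos(jw)$, where $0\le\zeta\le1$ is a bump function. As $j\to\infty$, the action tends to $+\infty$ if $dw$ is spacelike on the ball, and to $-\infty$ if it is timelike. Interpolating linearly between two such factors gives $I=0$.

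**Result 5.** *For every non-extremal Kerr–Newman black hole, including Schwarzschild, and every box around the outer horizon alone, a smooth real zero-action bounce exists after a change of topology inside the box. By Result 1 it cannot be time-orientable.*

## 6 Quantum implications

The suggestion in [1] was that zero-action bounces add in phase with the stationary black hole in the Feynman integral. Result 2 supplies smooth, causally well-behaved configurations with exactly this property, for every rotating or charged black hole. They are not purely near-horizon configurations, however, unless the hole is close to extremal.

For a bounce confined to the outer horizon, Result 4 gives instead
$$\lim_{\epsilon\downarrow0}\big|e^{iI_\epsilon}\big|^2=e^{-A/4}=e^{-S_{\rm BH}} .$$
With this regularization, the Gaur–Visser bounce is exponentially suppressed already at leading order. Imaginary actions proportional to an area are known in other settings [13, 15]. Spin-foam estimates for the black-to-white transition are also exponentially small in $m^2$ [16], and Volovik [17] obtains $e^{-2S_{\rm BH}}$ by a different argument.

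These statements concern the weights of individual configurations, and we do not claim a transition rate. None of our bounces is asserted to be a stationary point of the action. Section 5.3 also shows that zero action alone is a weak condition. Moreover, replacing $s$ by $-s$ in (22), to describe a white-to-black transition, reverses the imaginary part of the action. A similar pairing of suppressed and enhanced configurations occurs in [13].

## 7 Conclusion

A compact black-to-white bounce of a Kerr–Newman hole can be smooth and time-orientable if and only if the transition region covers both horizons. When it does, the metric (2) with
$$H=sh,\qquad D=D_*(1-|s|h),\qquad E=\frac{1+|s|h}{D_*}$$
provides a stably causal example of arbitrarily short duration. Its action
$$I=\frac12\int(r^2+a^2)\,\frac{D_*'-\Delta'}{D_*}\,dr$$
can be set exactly to zero, and its ANEC violation obeys (20). The extremal case turns out to be the most favourable, since it is the only one in which such a bounce can be arbitrarily thin.

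If only the outer horizon is covered, the original bounce is singular, and its complex regularization has $\operatorname{Im}I\to A/8$. A smooth real replacement requires both a change of topology and the loss of time-orientability.

Two questions remain open. We have not identified a quantum state that supplies the required stress-energy. Nor have we examined how the classical instability of the inner horizon affects a bounce that begins long after the black hole forms.

## References

[1] R. Gaur and M. Visser, "Black holes, white holes, and near-horizon physics", JHEP 05 (2024) 172, arXiv:2304.10692.

[2] P. Hájíček and C. Kiefer, "Singularity avoidance by collapsing shells in quantum gravity", Int. J. Mod. Phys. D 10 (2001) 775.

[3] H. M. Haggard and C. Rovelli, "Quantum-gravity effects outside the horizon spark black to white hole tunneling", Phys. Rev. D 92 (2015) 104020.

[4] C. Barceló, R. Carballo-Rubio and L. J. Garay, "Black holes turn white fast, otherwise stay black: no half measures", arXiv:1511.00633.

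[5] C. Barceló, R. Carballo-Rubio and L. J. Garay, "Exponential fading to white of black holes in quantum gravity", arXiv:1607.03480.

[6] J. Arrechea, S. Liberati and M. Spadafora, "Semiclassical Black Hole-White Hole transitions: an analytical treatment", arXiv:2608.03538.

[7] A. Rignon-Bret and C. Rovelli, "Black to white transition of a charged black hole", arXiv:2108.12823.

[8] M. Han, C. Rovelli and F. Soltani, "Geometry of the black-to-white hole transition within a single asymptotic region", Phys. Rev. D 107 (2023) 064011.

[9] S. Hergott, V. Husain and S. Rastgoo, "Dynamical model for black hole to white hole transitions", arXiv:2505.15096.

[10] J. Borissova, S. Liberati and M. Visser, "Null geodesic defocusing in dynamical black-hole-to-white-hole transitions", arXiv:2606.22404.

[11] M. Villani, "Black to white hole transition as a change of the topology of the event horizon", arXiv:2602.03260.

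[12] M. Gürses and F. Gürsey, "Lorentz covariant treatment of the Kerr–Schild geometry", J. Math. Phys. 16 (1975) 2385.

[13] J. Louko and R. D. Sorkin, "Complex actions in two-dimensional topology change", Class. Quantum Grav. 14 (1997) 179.

[14] B. L. Reinhart, "Cobordism and the Euler number", Topology 2 (1963) 173; R. P. Geroch, "Topology in general relativity", J. Math. Phys. 8 (1967) 782.

[15] Y. Neiman, "The imaginary part of the gravity action and black hole entropy", arXiv:1301.7041.

[16] M. Christodoulou and F. D'Ambrosio, "Characteristic time scales for the geometry transition of a black hole to a white hole from spinfoams", arXiv:1801.03027.

[17] G. E. Volovik, "Macroscopic quantum tunneling: from quantum vortices to black holes and Universe", arXiv:2108.00419.
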